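\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{A Short Proof of the Area Inequality for Disks Spanning Unknotted Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hass, Lagarias and Thurston proved that an unknotted $C^2$-curve in $\RR^3$
of length $L$ and thickness $r$ bounds an embedded disk of area at most
$C^{(L/r)^2}L^2$. We give a short proof that needs no polygonal approximation
of the curve, no triangulation of its exterior, and no earlier bound on the
size of a spanning disk. The proof yields the stronger estimate $C^{L/r}r^2$,
whose exponent has the same order as that of their lower bound.
\end{abstract}

\section{Introduction}

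A plane Jordan curve of length $L$ encloses area at most $L^2/4\pi$. A closed
curve in $\RR^3$ spans a surface obeying the same bound, provided that the
surface may either cross itself or have handles. Hass, Lagarias and Thurston
\cite{HLT} showed that matters are different when the curve is unknotted and
the surface must be an embedded disk. Length alone then gives no control of
area. Control is restored by the {\em thickness} of the curve, the supremum of
the radii of its embedded normal tubes. Their main theorem is the following.

\begin{theorem}[Hass, Lagarias and Thurston]\label{old}
There is a constant $C_0>1$ such that every unknotted simple closed
$C^2$-curve in $\RR^3$, of length $L$ and thickness $r$, bounds a smooth
embedded disk of area
$$
A\le (C_0)^{(L/r)^2}L^2 .
$$
\end{theorem}

Since the curve is only $C^2$, we take a smooth disk here to mean a $C^2$
embedding of the closed disk that is $C^\infty$ on the interior.

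The proof in \cite{HLT} inscribes a polygon with $n=O(L/r)$ edges in the curve
and places it in the $1$-skeleton of a ball with $O(n^2)$ tetrahedra. A normal
disk of bounded size in the exterior of the polygon comes from the work of
Jaco and Tollefson \cite{JT} and of Hass, Lagarias and Pippenger \cite{HLP}.
This disk is joined to the polygon by adapting a long argument of Hass and
Lagarias \cite{HL}, and a Lipschitz homeomorphism assembled from cones then
returns the polygon to the curve. Suh \cite{Su1} later shortened the
Hass--Lagarias argument by introducing additional types of normal disk along
the polygon.

We give a direct proof of a stronger statement.

\begin{theorem}\label{main}
There is a constant $C_1>1$ such that every unknotted simple closed
$C^2$-curve in $\RR^3$, of length $L$ and thickness at least $r$, bounds a
smooth embedded disk of area
$$
A\le (C_1)^{L/r}r^2 .
$$
\end{theorem}

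Such a curve has curvature at most $1/r$ (see \cite{LSDR}) and total curvature
at least $2\pi$. Hence $L/r\ge 2\pi$, and Theorem~\ref{main} implies
Theorem~\ref{old} with $C_0=C_1$. The linear exponent is of the best possible
order, since \cite[Theorem 1.2]{HLT} gives a constant $c>1$ and curves with
$L/r\to\infty$ all of whose embedded spanning disks have area at least
$c^{L/r}L^2$. We neither use nor reprove that lower bound.

The main simplification is that area near the curve costs nothing: shrinking a
tube toward its core removes almost all the area inside the tube, and
multiplies the area outside by a bounded factor. We can therefore let the
smooth curve run transversely through a triangulation of a cube, and leave the
disk uncontrolled in the tetrahedra that the curve meets. In the other
tetrahedra a disk of least weight is normal. If it had too many pieces there,
the pigeonhole principle would split off a closed surface from it, and a
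signed count of subdisks shows that this cannot happen.

Several of the tools are borrowed. Normal surfaces are due to Kneser \cite{Kn}
and Haken \cite{Ha}. From their theory we quote only the cut-and-paste
description of the sum of two surfaces. That least weight surfaces resist
being written as sums is a theme of \cite{JO,JT,BaS,Su1}. The two moves we
use, exchanging disks across an annulus and pushing the annulus over an edge,
come from \cite{JO,JT}; see also \cite{Su2}. The signed count (\ref{count})
takes the place of the usual analysis of disk patches. The pigeonhole argument
follows one used by Pottier \cite{Po} for linear Diophantine systems. Our
triangulation comes from an octree, as in mesh generation \cite{BEG}; Gromov
and Guth \cite{GG} also use nested blocks to triangulate the space around a
knot. The estimate of a Gauss integral in Lemma~\ref{ribbon} is a crude
relative of one by Buck and Simon \cite{BuS}.

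The combinatorial bound is proved in \S\ref{comb}. In \S\ref{geom} we convert
it to a bound on area and obtain Theorem~\ref{main}.

\section{Upper bound: Complexity of a least weight spanning disk}\label{comb}

In this section we bound the number of pieces into which a triangulation cuts
a suitable spanning disk, ignoring the tetrahedra that meet its boundary.

Let $B$ be a cube, linearly triangulated with $t$ tetrahedra. Let $\gamma$ be
a smooth simple closed curve in its interior, in general position with respect
to the triangulation. Call a closed tetrahedron {\em special} if it meets
$\gamma$, and {\em ordinary} otherwise. Write $G$ for the union of all edges,
and $H$ for the union of the edges of the special tetrahedra. Throughout this
section a {\em spanning disk} is a smooth embedded disk in the interior of
$B$, in general position, with boundary $\gamma$. Corners produced by cutting
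and pasting are rounded without comment.

A {\em normal disk} in a tetrahedron is a properly embedded disk whose
boundary crosses at least one edge, and no edge twice. Its {\em type} is the
partition of the vertices that it determines. There are seven types, four of
triangles and three of quadrilaterals. A normal disk meets faces in {\em
normal arcs}, that is, arcs with ends on different edges.

\begin{theorem}\label{pieces}
Let $b\ge1$, and suppose that some spanning disk meets $H$ in at most $b$
points. Then there is a spanning disk whose intersection with each ordinary
tetrahedron consists of normal disks, at most $3^{6t}b$ of each type.
\end{theorem}

Define the {\em weight} of a set $X$ meeting $G$ in finitely many points by
$$
w(X)=\bigl(\#(X\cap H),\ \#(X\cap G)\bigr)\in\ZZ^2 .
$$
Weights are added as vectors and compared lexicographically. Under the
hypothesis of the theorem, spanning disks of least weight exist, and they meet
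$H$ in at most $b$ points. We show that one of them satisfies the conclusion.

We will use the following construction twice. A spanning disk meets the
boundary of an ordinary tetrahedron $\Delta$ in disjoint simple closed curves.
Each bounds a disk in $\partial\Delta$ that avoids a fixed vertex, and these
disks are nested or disjoint. Pushing them slightly into $\Delta$, the larger
ones further, gives disjoint disks with the same boundaries, which we call
{\em caps}. They can be chosen to agree with the spanning disk very near
$\partial\Delta$, and each to have area at most $\area(\partial\Delta)+1$.

\begin{lemma}\label{normal}
Some spanning disk $D$ of least weight meets every ordinary tetrahedron in a
union of disjoint normal disks.
\end{lemma}

\begin{proof}
Among the spanning disks of least weight, choose $D$ to minimize the number of
components of $D\cap f$, summed over all faces $f$. Let $\Delta$ be ordinary.
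The component of $D-\operatorname{int}\Delta$ containing $\gamma$ is a disk
with holes, and capping the holes gives a spanning disk. If a component of
$D\cap\Delta$ had several boundary curves, this operation would retain at most
one of them and add nothing to the faces, contrary to the choice of $D$. So
$D\cap\Delta$ consists of disks.

No curve of $D\cap\partial\Delta$ lies inside a face. Otherwise take one that
is innermost in that face, replace the disk it bounds in $D$ by the disk it
bounds in the face, and push off the face. This again contradicts the choice
of $D$.

Finally, suppose that a curve of $D\cap\partial\Delta$ meets an edge in two
points $p,q$. Choose the curve and the points so that the segment $[p,q]$ is
shortest. No other curve separates $p$ from $q$ on the sphere
$\partial\Delta$, so each crosses $[p,q]$ an even number of times, and hence
not at all. Join $p$ to $q$ by an arc in $D\cap\Delta$. With $[p,q]$ it forms
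a loop on the boundary of one of the balls into which $D$ cuts $\Delta$, and
the loop bounds a disk in that ball. Pushing $D$ across this disk removes $p$
and $q$ from $D\cap G$, which lowers the weight.
\end{proof}

Fix such a disk $D$ for the rest of the section.

\begin{lemma}\label{swap}
Let $N$ be an embedded annulus in the interior of $B$ that misses
$G\cup\gamma$ and meets $D$ transversely, with $N\cap D=\partial N$. Then the
subdisks $E_1,E_2$ of $D$ bounded by the two curves of $\partial N$ have equal
weight.
\end{lemma}

\begin{proof}
Suppose that $w(E_1)<w(E_2)$. Then $E_2\not\subset E_1$, so $E_1$ is either
inside $E_2$ or disjoint from it. In the first case replace $E_2$ by
$N\cup E_1$. In the second case do the same with a parallel copy of $E_1$,
pushed off $D$ to the side on which $N$ meets it, and shorten $N$ accordingly.
Either way we obtain a spanning disk of weight $w(D)-w(E_2)+w(E_1)<w(D)$, a
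contradiction.
\end{proof}

Let $x=(x_\tau)$ list the number of normal disks of $D$ of each type $\tau$ in
the ordinary tetrahedra. A face shared by two ordinary tetrahedra carries
three types of normal arc. Each lies on one type of triangle and one type of
quadrilateral on either side of the face. Counting arcs from both sides gives
a {\em matching equation}
\begin{equation}\label{match}
x_{\tau_1}+x_{\tau_2}-x_{\tau_3}-x_{\tau_4}=0 .
\end{equation}
There are at most $2t$ such faces, and so at most $6t$ equations.

\begin{lemma}\label{nosummand}
Let $y$ be an integer solution of the matching equations, with $0\le y\le x$,
that vanishes on every type meeting $H$. Then $y=0$.
\end{lemma}

\begin{proof}
The normal disks counted by $y$ fit together into a closed embedded surface
$S$ that misses $\partial B$ and the special tetrahedra. Those counted by
$x-y$, together with the part of $D$ in the special tetrahedra, form an
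embedded surface $F$ with boundary $\gamma$. Neither surface need be
connected.

We recall how $D$ is recovered as the {\em Haken sum} of $F$ and $S$
(\cite{Ha,JO}; see \cite[\S2]{Su2} for a review). The construction takes place
in the ordinary tetrahedra. Position $F$ and $S$ so that their arcs in the
faces between these tetrahedra are straight, and so that they cross
transversely in simple closed curves, each missing $G$ and meeting some face.
Two normal arcs that cross have ends on a common edge of their face. The {\em
regular exchange} at the crossing orients both arcs toward such an edge, and
joins the incoming half of each to the outgoing half of the other. These
exchanges extend along the curves of $F\cap S$. Performing all of them yields
$D$, up to an isotopy preserving each simplex.

A closed surface in $\RR^3$ is orientable and two-sided, so near a curve $c$
of $F\cap S$ the set $F\cup S$ is the product of a cross and a circle. The
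exchange turns $c$ into two curves $c_1,c_2$ on $D$, joined by a thin annulus
$N$ as in Lemma~\ref{swap}. On one side of $c_i$ the disk $D$ comes from $S$,
and on the other from $F$. Let $E_i$ be the subdisk of $D$ bounded by $c_i$.
Put $\epsilon_i=1$ if $E_i$ lies on the $S$-side of $c_i$, and $\epsilon_i=-1$
if it lies on the $F$-side. The function
$\sum_c(\epsilon_1{\bf 1}_{E_1}+\epsilon_2{\bf 1}_{E_2})$ on $D$ vanishes near
$\gamma$, and increases by one whenever we cross from an $F$-side to an
$S$-side. It is therefore the indicator function of the part of $D$ that comes
from $S$, and so
\begin{equation}\label{count}
w(S)=\sum_c\bigl(\epsilon_1w(E_1)+\epsilon_2w(E_2)\bigr).
\end{equation}
By Lemma~\ref{swap}, $w(E_1)=w(E_2)$ for each $c$. It remains to show that
$\epsilon_1=-\epsilon_2$, for then $w(S)=0$ and hence $y=0$.

Let $f$ be a face that meets $c$. The two arcs crossing at a point
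$p\in c\cap f$ cut off a triangle $V$ with apex $p$ and base on an edge $e$ of
$f$. Choose $p$ and $e$ so that $V$ has least area. Any other arc of $F$ or
$S$ that meets $V$ misses the side of $V$ lying on its own surface. Being
straight, it enters through the other side and ends on the base. Thus every
crossing in $V$ other than $p$ is the apex of a smaller triangle, and is not
on $c$.

Orient all the arcs that meet $V$ toward $e$. None of them leaves $V$, and the
exchanges in $V$ respect these orientations. So the two strands of $D\cap f$
that head into $V$ from $p$ descend to $e$ without meeting $N$ again. Number
them so that $\beta_1$ leaves $c_1$ on its $S$-side and $\beta_2$ leaves $c_2$
on its $F$-side, and let $q_1,q_2\in e$ be their endpoints. The two strands,
the segment $[q_1,q_2]$ and the short arc of $N\cap f$ at $p$ bound a
rectangle in $f$. Its interior misses $N$. It also misses $D$, since an arc of
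$D\cap f$ inside it would have both ends on $e$.

Push $N$ across this rectangle and slightly past $e$, sliding its boundary
along $D$. The new annulus again satisfies the hypotheses of Lemma~\ref{swap}.
The curve $c_i$ has passed over $q_i$ and no other point of $G$, so $E_i$
loses $q_i$ if $\beta_i\subset E_i$ and gains it otherwise. As $q_1$ and $q_2$
lie on the same edge, they have the same weight $u\ne0$. Thus $w(E_1)$ changes
by $-\epsilon_1u$ and $w(E_2)$ changes by $\epsilon_2u$. By Lemma~\ref{swap}
these changes are equal, so $\epsilon_1=-\epsilon_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pieces}]
Let $m$ be the largest coordinate of $x$, and suppose that $m>3^{6t}b$.
Consider the vectors
$$
y^{(j)}=\lfloor jx/m\rfloor,\qquad j=0,1,\dots,3^{6t},
$$
rounded down in each coordinate. Since $jx/m$ satisfies (\ref{match}), the
left side of (\ref{match}) evaluated at $y^{(j)}$ is an integer of absolute
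value less than $2$. So it has three possible values, and there are $i<j$ for
which $y^{(i)}$ and $y^{(j)}$ give the same value in every equation. Then
$y=y^{(j)}-y^{(i)}$ solves the matching equations, and $0\le y\le x$. A type
$\tau$ that meets $H$ has $x_\tau\le b$, so $jx_\tau/m<1$ and $y_\tau=0$. A
type with $x_\tau=m$ has $y_\tau=j-i>0$. This contradicts
Lemma~\ref{nosummand}.
\end{proof}

\section{Upper bound: Area of a disk spanning a thick curve}\label{geom}

In this section we deduce Theorem~\ref{main}. Until the last step, $\gamma$ is
an unknotted $C^\infty$-curve of length $L$, parametrized by arclength $s$ and
scaled so that $r=10$. Thus $|\gamma''|\le1/10$ and $L\ge20\pi$. For $\rho<10$
the set $T_\rho$ of points within distance $\rho$ of $\gamma$ is an embedded
tube, fibered by normal disks.

We need three lemmas. The first shows that area inside $T_2$ can be ignored.
The second and third control the numbers $b$ and $t$ in Theorem~\ref{pieces}.

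\begin{lemma}\label{squeeze}
If $\gamma$ bounds a smooth embedded disk $D$ whose part outside $T_2$ has
area $a$, then it bounds one of total area at most $9a+1$.
\end{lemma}

\begin{proof}
Use polar coordinates $(\rho,\theta)$ on the normal disks, measuring $\theta$
from a locally defined parallel section of the normal bundle. The Euclidean
metric on $T_4$ is then
$$
(1-\rho\kappa)^2ds^2+d\rho^2+\rho^2d\theta^2,
\qquad\mbox{where } |\kappa|=|\kappa(s,\theta)|\le 1/10 .
$$
For small $\delta>0$ choose a smooth function $\phi$ with $0<\phi'\le3$, such
that $\phi(\rho)=\delta\rho$ for $\rho\le2$ and $\phi(\rho)=\rho$ for
$\rho\ge4$. Replacing $\rho$ by $\phi(\rho)$ defines a diffeomorphism of
$\RR^3$ that fixes $\gamma$ and is supported in $T_4$. It stretches the three
orthogonal coordinate directions by the factors
$(1-\phi\kappa)/(1-\rho\kappa)$, $\phi'$ and $\phi/\rho$. All are at most $3$,
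and on $T_2$ the last two equal $\delta$. So the image of $D$ has area at most
$9a+3\delta\area(D)$. Take $\delta$ small.
\end{proof}

\begin{lemma}\label{ribbon}
The curve $\gamma$ bounds a smooth embedded disk whose intersection with $T_2$
is an annulus $R$ of area less than $3L^2$.
\end{lemma}

\begin{proof}
Carry a unit normal vector around $\gamma$ by parallel transport in the normal
bundle, and make it close up by rotating at a constant rate through an angle
of at most $\pi$. This gives a unit normal field $\nu_0$ with
$|\nu_0'|\le 1/10+\pi/L\le1$. The curve $\gamma+\nu_0$ has length at most $2L$
and lies at distance $1$ from $\gamma$. By the Gauss integral, its linking
number $k$ with $\gamma$ satisfies $|k|\le 2L^2/4\pi$. Adding $-k$ full turns
at a constant rate gives a unit normal field $\nu$ with linking number zero
and $|\nu'|\le L+1$. The ribbon
$$
R=\{\gamma(s)+\rho\,\nu(s):\ 0\le s\le L,\ 0\le\rho\le2\}
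$$
has area at most $L\int_0^2\bigl(1+\rho(L+1)\bigr)\,d\rho=2L(L+2)<3L^2$.

Now take any smooth embedded disk bounded by $\gamma$. The normal field
pointing into it also has linking number zero, and so is homotopic to $\nu$.
By the uniqueness of tubular neighborhoods \cite[Chapter 4]{Hi}, an isotopy
fixing $\gamma$ makes the disk meet some thin tube $T_\delta$ exactly in
$R\cap T_\delta$. Then expand $T_\delta$ onto $T_2$ by a diffeomorphism
supported in $T_4$ that changes only the coordinate $\rho$.
\end{proof}

Divide each cube of the integer lattice into $24$ tetrahedra, by coning each
face from its center and then the cube from its center. Let $\Lambda$ be the
union of all the resulting edges. It consists of the integer translates of the
$50$ edges in one cube, each of length at most one.

\begin{lemma}\label{octree}
There is a cube $B$ of side at most $2L$, containing $T_2$ in its interior,
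and a linear triangulation of $B$ with rational vertices and $O(L)$
tetrahedra, such that every tetrahedron meeting $\gamma$ lies in the interior
of $T_2$ and has its edges in $\Lambda$. The implied constant is absolute.
\end{lemma}

\begin{proof}
The diameter of $T_2$ is at most $L/2+4$, so we can take $B$ to have integer
corners and side a power of two between $L$ and $2L$. Starting with $B$,
repeatedly cut into eight equal cubes any closed cube that meets $\gamma$ and
has side greater than one. For $\ell\le2L$ the curve is a union of at most
$3L/\ell$ arcs of length at most $\ell$, and each arc meets at most $27$ cubes
of a grid of side $\ell$. So the number of cubes that get cut is at most
$$
\sum_{\ell=2,4,8,\dots}81L/\ell=81L .
$$
The process ends with $O(L)$ cubes. Those that meet $\gamma$ are unit cubes,
and they lie in the interior of $T_2$ because $\sqrt3<2$.

Call a face of a final cube a {\em tile} if it contains no smaller such face.
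The boundary of each final cube is a union of tiles. Subdivide the boundary of
each tile at all the corners of final cubes that lie on it. Then cone each
tile from its center, and each cube from its center. This triangulates $B$,
and divides each unit cube into the $24$ tetrahedra above. There are $O(L)$
corners, and each lies on at most $12$ tiles. So the tiles contain $O(L)$
triangles in all, and each of these is the base of at most two tetrahedra.
\end{proof}

\noindent
{\bf Remark.} This count, which replaces the quadratic one in \cite{HLT}, is
the source of the improved exponent.

\begin{proof}[Proof of Theorem~\ref{main}]
Take the disk and the ribbon $R$ given by Lemma~\ref{ribbon}. If $e$ is a
segment of length at most one, the map $(p,q)\mapsto q-p$ from $R\times e$ to
$\RR^3$ has Jacobian at most one, so
$$
\int_{\RR^3}\#\bigl((R+v)\cap e\bigr)\,dv\le\area(R).
$$
The average of $\#((R+v)\cap\Lambda)$ over $v\in[0,1]^3$ is therefore less
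than $150L^2$. Also, for almost every $v$, both $\gamma+v$ and $R+v$ are
transverse to all simplices with rational vertices. After translating the
curve and the disk, we may thus assume this transversality, and that $R$ meets
$\Lambda$ in at most $b=150L^2$ points.

Now take the triangulated cube $B$ of Lemma~\ref{octree}, with $t=O(L)$
tetrahedra. Keeping $T_2$ fixed, compress the disk into the interior of $B$
and put it in general position. Since $H\subset\Lambda\cap T_2$, it meets $H$
in at most $b$ points. Theorem~\ref{pieces} then gives a spanning disk that
meets the ordinary tetrahedra in at most $7t\,3^{6t}b$ normal disks. Replace
all of these by caps. The result is again a smooth embedded disk bounded by
$\gamma$, and each cap has area at most $\area(\partial B)+1\le24L^2+1$. The
special tetrahedra lie in $T_2$, so the area outside $T_2$ is at most
$$
7t\cdot3^{6t}\cdot150L^2\cdot(24L^2+1).
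$$
By Lemma~\ref{squeeze}, $\gamma$ bounds a smooth embedded disk of area at most
$C^L$, for an absolute constant $C>1$. Undoing the scaling, we find that an
unknotted $C^\infty$-curve of length $L$ and thickness at least $r$ bounds one
of area at most $C^{10L/r}r^2$.

Finally, suppose that $\gamma$ is only $C^2$. Let $\tilde\gamma$ be a
$C^\infty$-curve sufficiently $C^2$-close to it. Then $\tilde\gamma$ has
length at most $2L$. It has thickness at least $r/2$, because the two normal
exponential maps are $C^1$-close on the closed tubes of that radius, and being
an embedding is a $C^1$-open condition. Fix a smooth function $\chi$ equal to
$1$ near $0$ and to $0$ beyond $r/4$, and set
$$
h(p)=p+\chi\bigl(|p-\tilde\gamma(s)|\bigr)\,
\bigl(\gamma(s)-\tilde\gamma(s)\bigr),
$$
where $\tilde\gamma(s)$ is a point of $\tilde\gamma$ nearest to $p$. This is a
$C^2$ map carrying $\tilde\gamma$ to $\gamma$, and it tends to the identity in
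$C^1$ as $\tilde\gamma\to\gamma$. We may therefore assume that it is a
diffeomorphism of $\RR^3$ with Lipschitz constant at most $2$. Then
$\tilde\gamma$ is unknotted, and $h$ carries the disk just found for
$\tilde\gamma$ to a $C^2$ embedded disk bounded by $\gamma$, of area at most
$C^{40L/r}r^2$. Approximation in the strong $C^2$ topology on the open disk
\cite[Chapter 2]{Hi} makes the interior $C^\infty$, leaves the boundary fixed,
and changes the area as little as we please. The theorem follows with
$C_1=2C^{40}$.
\end{proof}

\end{document}
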